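\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\lx}{\lessapprox}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\ssum}{\mathop{{\sum}^{*}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sect}[1]{\par\vspace{0.5cm}\textbf{#1}\par\nopagebreak\vspace{0.3cm}}
\newcommand{\head}[1]{\par\vspace{0.3cm}\textsc{#1}}

\begin{document}

\begin{center}
{\bfseries Secondary terms and the true size of the remainder in the second moment\\ of Hickerson's bound for the period of $\boldsymbol{\sqrt d}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{\S 1. Introduction.}

Let $T(d)$ be the period length of the continued fraction of $\sqrt d$, with $T(d)=0$ for squares. Hickerson \cite{Hi} showed that $T(d)\leqslant g(d)$, where
\[
g(d)=\#\bigl\{(m,q)\in\mathbb N^2:\ m<\sqrt d,\ |q-\sqrt d|<m,\ q\mid d-m^2\bigr\}.
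\]
Put $W(x)=\sum_{d\leqslant x}g^2(d)$. Battistoni, Greni\'e and Molteni \cite{BGM} proved that $W(x)\ll x^2$ and deduced a bound for the number of $d$ with a long period. Using estimates for trilinear Kloosterman sums, Korolev \cite{Ko} then obtained
\begin{equation}\label{kor}
W(x)=c_0x^2+O\bigl(x^{2-1/54+\varepsilon}\bigr),\qquad c_0=\frac{13\,\zeta(2)\ln^22}{7\,\zeta(3)}=1.221\ldots
\end{equation}
(he credits the closed form of $c_0$ to the authors of \cite{BGM}).

We find the next two terms of this expansion and determine the exact exponent of the new remainder in mean square.

\head{Theorem.} \emph{Let $c_1=12\pi^{-2}\ln2$. There is a constant $c_2$ such that the function $\Delta$ defined by
\[
W(x)=c_0x^2-c_1x^{3/2}\ln x+c_2x^{3/2}+\Delta(x)
\]
satisfies, for every fixed $\varepsilon>0$ and all large $x$,}
\begin{gather}
\Delta(x)\ll x^{5/4+\varepsilon},\label{pw}\\
x\ll\Bigl(\frac1x\int_1^x\Delta^2(y)\,dy\Bigr)^{1/2}\ll x^{1+\varepsilon}.\label{ms}
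\end{gather}

\head{Remark.} The remainder in (\ref{kor}) is therefore asymptotic to $-c_1x^{3/2}\ln x$. By (\ref{ms}), the bound $\Delta(x)\ll x^{1+\varepsilon}$ holds outside a set of density zero, and the exponent $1$ in (\ref{ms}) is best possible. We do not prove this bound for every $x$. The analogous assertion in the sphere problem is also open, see \cite{BK}. The constant $c_2$ is obtained as a limit, not in closed form.

\vspace{0.3cm}
The two secondary terms together decrease for large $x$. Hence (\ref{pw}) and partial summation of $g^2(d)/d$ carry the large deviation bounds of \cite{BGM,Ko} over to short intervals.

\head{Corollary.} \emph{For $\alpha>0$ and $1\leqslant y\leqslant x$, the number of $d\in(x,x+y]$ with $T(d)>\alpha\sqrt d$ is at most $\alpha^{-2}\bigl(2c_0y+O(x^{1/4+\varepsilon})\bigr)$.}

\vspace{0.3cm}
The sum $W$ counts integer points on a quadric in six variables, and we treat it by the delta method of Duke, Friedlander and Iwaniec \cite{DFI} in Heath-Brown's form \cite{HB}. For a fixed smooth weight, secondary terms in such counts were found by Getz \cite{Ge} and Tran \cite{Tr}; see also the variance of closed geodesics computed in \cite{LRS}. Our region has flat faces, which produce the logarithm (\S4), and a sharp curved boundary, which is the subject of \S\S5--7. The plan of \S7, to combine smoothing with arithmetic information in short intervals, goes back to Chamizo and Iwaniec \cite{CI}.

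\sect{\S 2. Auxiliary assertions.}

Fix a small $\delta>0$. Let $x$ be large and $B=\sqrt x$. Take a power of two $B_0$ with $B_0\leqslant B\leqslant2B_0$, and put $L=B_0^{2\delta}\asymp x^\delta$. We write $X\lx Y$ or $X=\tilde O(Y)$ if $X\ll_\delta x^{c\delta}Y$ with an absolute constant $c$. The letter $A\geqslant3$ denotes an arbitrarily large constant, and a quantity is \emph{negligible} if it is $O(x^{-A})$ for every $A$. We put $\an t=1+|t|$, $e(t)=e^{2\pi it}$ and $\hat F(\zeta)=\int F(z)e(-\zeta\cdot z)\,dz$. A star restricts a sum to reduced residues modulo $r$, and $c_r(n)$ is Ramanujan's sum. Let
\[
Q(v)=v_1^2+v_2v_3,\qquad Q^*(\xi)=\xi_1^2+4\xi_2\xi_3 .
\]
For $\mathcal Q\in\{Q,Q^*\}$ and $(a,r)=1$ we have the standard bound
\[
S_{\mathcal Q}(a,r;\xi)=\sum_{v\bmod r}e\Bigl(\frac{a\mathcal Q(v)+\xi\cdot v}{r}\Bigr)\ll r^{3/2}.
\]
For $\xi,\xi'\in\Z^3$ we always write
\[
\nu=Q^*(\xi)-Q^*(\xi'),\qquad s_r(\xi,\xi')=r^{-3}\ssum_aS_Q(a,r;\xi)\overline{S_Q(a,r;\xi')}.
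\]

\head{Lemma 1.} \emph{We have $s_r=c_r(\nu)$ if $r$ is odd, $s_r=2c_r(\nu/4)$ if $4\mid\nu$ and $r\equiv2\xi_1'\pmod 4$, and $s_r=0$ otherwise. If $\nu\ne0$, then $\sum_{r\leqslant R}|s_r|\ll R\,\tau(|\nu|)$. If $\nu=0$, then $s_r=\varphi_j(r)$ depends only on $r$ and on the parity $j\in\{0,1\}$ of $\xi_1'$, and}
\begin{equation}\label{phi}
\sum_{r\leqslant R}\varphi_j(r)=\frac{3R^2}{\pi^2}+O(R\ln2R),\qquad
\mathfrak G:=\sum_{r\geqslant1}\frac{\varphi_0(r)}{r^3}=\frac{13}{14}\,\frac{\zeta(2)}{\zeta(3)}.
\end{equation}

\textsc{Proof.} Put $v_1=v_1'+n$ and sum over all variables except $n$. This gives
\[
S_Q(a,r;\xi)\overline{S_Q(a,r;\xi')}=r^3e\Bigl(\frac{\bar a(\xi_2'\xi_3'-\xi_2\xi_3)}r\Bigr)\sum_{2an\equiv\xi_1'-\xi_1\ (r)}e\Bigl(\frac{an^2+\xi_1n}r\Bigr).
\]
For odd $r$ this is $r^3e(-\overline{4a}\,\nu/r)$. For even $r$ it vanishes unless $\xi_1\equiv\xi_1'\pmod 2$, that is, unless $4\mid\nu$; it then equals $r^3(1+(-1)^{r/2+\xi_1})e(-\bar a(\nu/4)/r)$. The first assertion follows, and the second follows from $|c_r(n)|\leqslant(r,n)$.

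By $\varphi(r)=r\sum_{f\mid r}\mu(f)/f$, the classes $r$ odd, $r\equiv2$ and $r\equiv0\pmod 4$ carry the proportions $\frac23,\frac16,\frac16$ of $\sum_{r\leqslant R}\varphi(r)$, with error $O(R\ln2R)$. They carry the proportions $\frac67,\frac3{28},\frac1{28}$ of $\sum\varphi(r)r^{-3}=\zeta(2)/\zeta(3)$. This gives (\ref{phi}). $\square$

\head{Lemma 2.} \emph{There is a smooth function $h_\rho(y)$ of $\rho>0$ and $y$, depending on $L$, with the following properties for bounded $y$.}

(a) \emph{If $H\gg1$ and $n\ll H^2$ is an integer, then}
\[
\mathbf 1_{n=0}=\frac{c}{H^2}\sum_{r\geqslant1}c_r(n)\,h_{r/H}(n/H^2),\qquad c=c(LH)=1+O((LH)^{-A}).
\]

(b) \emph{$h_\rho(y)=0$ for $\rho\geqslant L$, and $(\rho\partial_\rho)^i\partial_y^jh_\rho(y)\ll(L\rho)^{-1-j}\an{y/(L\rho)}^{-A}$.}

(c) \emph{If $F$ has bounded support and bounded derivatives, then}
\[
(\rho\partial_\rho)^i\Bigl(\int h_\rho(y)F(y)\,dy-F(0)\Bigr)\ll(L\rho)^2\qquad(i=0,1).
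\]

\textsc{Proof.} Take $h_\rho(y)=L^{-2}h(\rho/L,y/L^2)$, where
\[
h(\sigma,y)=\sum_{j\geqslant1}\frac{\omega(\sigma j)-\omega(|y|/(\sigma j))}{\sigma j}
\]
is the function of \cite{HB}. Here $\omega$ is smooth, is supported in $[\frac12,1]$ and has integral $1$. Parts (a) and (b) are Theorem 1 and Lemmas 4, 5 of \cite{HB}, with parameter $LH$. By Poisson summation in $j$, the difference in (c) equals
\[
\frac1{L\rho}\sum_{k\ne0}\int\frac{\omega(t)}t\Bigl(\hat F(0)\,e\Bigl(\frac{kLt}\rho\Bigr)-\hat F\Bigl(\frac k{L\rho t}\Bigr)\Bigr)dt .
\]
Each integral is $O((L\rho/|k|)^3)$, also after applying $\rho\partial_\rho$. $\square$

\vspace{0.3cm}
A \emph{chart} for $\mathcal Q$ is a fixed system of rational linear coordinates $z=z(u)$ in which $\mathcal Q(u)=z_1^2+z_2z_3$. The dual coordinates are defined by $\xi\cdot u=\sum\xi^{(i)}z_i$; they have bounded denominators for $\xi\in\Z^3$. A \emph{box weight} with sides $\eta_1=1$ and $\eta_2,\eta_3\in[x^{-3},1]$ is a function
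\[
\Phi(u)=V(z_1,z_2/\eta_2,z_3/\eta_3),
\]
where $V$ is smooth, has bounded support and bounded derivatives of every order, and $z_1\asymp1$, $\mathcal Q\asymp1$ on the support of $\Phi$. Integration by parts gives
\[
\hat\Phi(\xi/\rho)\ll\mm_\rho(\xi):=\prod_{i=1}^3\eta_i\an{\eta_i\xi^{(i)}/\rho}^{-A}.
\]
The sum of the $i$th factor over $\xi^{(i)}\ne0$ is $O(\rho)$, and for $i=1$ it is also $O(\rho^2)$. Hence, for $\rho\ll L$,
\begin{equation}\label{msum}
\sum_\xi\mm_\rho(\xi)\lx1,\qquad\sum_{\xi\ne0}\mm_\rho(\xi)\lx\rho,\qquad
\sum_{\xi^{(1)}\ne0\text{ or }\xi^{(2)}\xi^{(3)}\ne0}\mm_\rho(\xi)\lx\rho^2.
\end{equation}
These bounds remain true with an extra factor $\an\xi^\delta$. In this way we absorb the divisor function of Lemma 1 without further comment.

\head{Lemma 3.} \emph{Let $\Phi$ be a box weight for $\mathcal Q$, let $1\ll H\leqslant x^2$ and $n\ll H^2$. Then
\[
\sum_{\mathcal Q(v)=n}\Phi\Bigl(\frac vH\Bigr)=cH\sum_{r\leqslant LH}\frac1{r^3}\sum_{\xi\in\Z^3}\ssum_a\overline{S_{\mathcal Q}(a,r;\xi)}\,e\Bigl(\frac{an}r\Bigr)I_\Phi\Bigl(\frac n{H^2};\frac rH,\xi\Bigr),
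\]
where $I_\Phi(y;\rho,\xi)=\int\Phi(u)h_\rho(y-\mathcal Q(u))e(\xi\cdot u/\rho)\,du$. For $\rho\geqslant x^{-2}$, $y\ll1$ and all $i,j\geqslant0$,}
\begin{equation}\label{Ib}
(\rho\partial_\rho)^i\partial_y^jI_\Phi(y;\rho,\xi)\ll\mm_\rho(\xi).
\end{equation}

\textsc{Proof.} The identity follows from Lemma 2(a) and Poisson summation modulo $r$. The operator $\rho\partial_\rho$ preserves the bounds of Lemma 2(b). On the exponential it produces the factor $\sum(\eta_i\xi^{(i)}/\rho)(z_i/\eta_i)$, which is absorbed by changing $\Phi$ and $A$. So we may take $i=0$ in (\ref{Ib}).

If $L\rho\geqslant1$, then $\Phi\cdot\partial_y^jh_\rho(y-\mathcal Q)$ is a box weight, and we are done. Let $L\rho<1$. If $\xi^{(1)}=0$, we use $s=y-\mathcal Q$ as a variable in place of $z_1=\sqrt{y-s-z_2z_3}$. The amplitude multiplying $h_\rho(s)$ and the exponential then has bounded derivatives in $y$, $z_2/\eta_2$, $z_3/\eta_3$. We integrate by parts in $z_2,z_3$ and use $\int|h_\rho|\ll1$. If $\xi^{(1)}\ne0$, the integrations by parts needed to produce $\mm_\rho(\xi)$ cost a fixed power of $x$. Each further integration by parts in $z_1$ gains $(L|\xi^{(1)}|)^{-1}\ll L^{-1}$, so enough of them recover this loss. $\square$

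\vspace{0.3cm}
The next two lemmas concern $\tau_{it}(k)=\sum_{ll'=k}(l/l')^{it}$. For related large sieve inequalities with these coefficients see Young \cite{Yo}.

\head{Lemma 4.} \emph{Let $1\leqslant K,R,U\leqslant x^{O(1)}$, $K_1=K+R^2$ and
\[
\beta_k=\sum_{R\leqslant r<2R}\ssum_a\alpha_{a,r}\,e(ak/r),\qquad|\alpha_{a,r}|\leqslant R^{-3/2}.
\]
Then}
\[
\frac1U\int_{-U}^U\Bigl|\sum_{k\leqslant K}\beta_k\tau_{it}(k)\Bigr|^2dt\lx K_1\Bigl(1+\frac{K_1}{RU}\Bigr).
\]

\textsc{Proof.} The inner sum is $\sum_{(l,l')=1}(l/l')^{it}\sum_{f^2\leqslant K/(ll')}\beta_{ll'f^2}$. Restrict it to a range $F\leqslant f<2F$. Then $ll'\leqslant K/F^2$, so the frequencies $\ln(l/l')$ are $\gg F^2/K$ apart. By the mean value theorem \cite{MV}, the mean square is
\[
\lx\Bigl(1+\frac K{F^2U}\Bigr)\Sigma,\qquad\Sigma=\sum_{n\leqslant K/F^2}\Bigl|\sum_f\beta_{nf^2}\Bigr|^2.
\]
The classical large sieve gives $\sum_{k\leqslant K}|\beta_k|^2\ll K_1/R$, whence $\Sigma\lx FK_1/R$ by Cauchy's inequality. It remains to show that $\Sigma\lx K$ when $F>R$. In that case the usual bound for incomplete Gauss sums gives $\sum_fe(anf^2/r)\lx F(n,r)^{1/2}r^{-1/2}$. Hence $\sum_f\beta_{nf^2}\lx F$, as required. $\square$

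\head{Lemma 5.} \emph{Let $L\leqslant U\leqslant x$, $1\ll H\lx U$ and $1\leqslant R\lx H$. Let the functions $V_{a,r}$ have bounded derivatives and support in a fixed compact subset of $(0,\infty)$. Then}
\[
\frac1U\int_{|t|\asymp U}\Bigl|R^{-3/2}\sum_{R\leqslant r<2R}\ssum_a\sum_k\tau_{it}(k)\,e\Bigl(\frac{ak}r\Bigr)V_{a,r}\Bigl(\frac k{H^2}\Bigr)\Bigr|^2dt\lx H^2 .
\]

\textsc{Proof.} Call the left side $E$. Mellin inversion, partial summation and Lemma 4 with $K\ll H^2$ give
\begin{equation}\label{E1}
E\lx H^2\bigl(1+H^2/(RU)\bigr).
\end{equation}
For a second bound, let $\tilde V_{a,r}$ be the Mellin transform, and write the sum over $k$ as
\[
\frac1{2\pi i}\int_{(2)}\tilde V_{a,r}(s)H^{2s}D(s,a/r)\,ds,\qquad D(s,a/r)=\sum_k\tau_{it}(k)e(ak/r)k^{-s}.
\]
By \cite[Lemma 3.7]{Mo}, the Estermann function $D$ is holomorphic apart from simple poles at $1\pm it$ with residues $r^{-1\mp2it}\zeta(1\pm2it)$, and
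\begin{multline*}
D(s,a/r)=\frac1\pi\Bigl(\frac r{2\pi}\Bigr)^{1-2s}\Gamma(1-s-it)\Gamma(1-s+it)\\
\times\bigl\{\cosh(\pi t)D(1-s,\bar a/r)-\cos(\pi s)D(1-s,-\bar a/r)\bigr\}.
\end{multline*}
For fixed $\sigma=\operatorname{Re}s<1$, Stirling's formula bounds the coefficients of $D(1-s,\pm\bar a/r)$ by $(RU)^{1-2\sigma}\an s^{O(1)}$.

Move the contour to $\sigma=-A$ and expand the dual series. The residues are negligible because $|t|\gg L$. So are the dual terms with $k>K:=LR^2U^2/H^2$. For the remaining terms move the contour to $\sigma=1-\delta$, and absorb the factors depending on $a,r$ into $\alpha_{a,r}$. Since $R^2\lx K$, partial summation and Lemma 4 give
\[
E\lx\frac{H^4}{R^2U^2}\,K\Bigl(1+\frac K{RU}\Bigr)\lx H^2\bigl(1+RU/H^2\bigr).
\]
We use this bound if $RU\leqslant H^2$, and (\ref{E1}) otherwise. $\square$

\sect{\S 3. Initial transformations of the sum.}

For $v=(m,q,k)$ put
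\[
\ell_1=q,\qquad\ell_2=k,\qquad\ell_3=2m+q-k,\qquad\ell_4=2m-q+k,
\]
and let $\Omega$ be the cone on which all $\ell_i$ are positive. Writing $d=m^2+qk$ and squaring the inequalities, as in \cite{BGM}, we get
\[
g(d)=\#\{v\in\Omega\cap\Z^3:Q(v)=d\}.
\]
Clearly $g(d)\ll d^{1/2+\delta}$. On $\overline\Omega$ we have $Q\geqslant m^2$ and $4Q\geqslant(q+k)^2$, so $Q(v)\asymp|v|^2$. The four edges of $\Omega$ correspond to the pairs of indices $\{1,2\}$, $\{1,3\}$, $\{2,4\}$, $\{3,4\}$. We attach to them the charts
\[
z=(m,\ell_1,\ell_2),\quad(m+q,\ell_1,-\ell_3),\quad(m+k,\ell_2,-\ell_4),\quad\tfrac12(q+k,\ell_3,\ell_4).
\]
In each of them $Q^*(\xi)=(\xi^{(1)})^2+4\xi^{(2)}\xi^{(3)}$. Write $\ell_i(v)=n_i\cdot v$ and $\mathcal L=\bigcup_i\Z n_i$. The vectors $n_i$ are primitive and $Q^*(n_i)=0$. Every $\xi\notin\mathcal L$ occurs in the last sum of (\ref{msum}).

Fix smooth functions $\theta$ and $\phi$ such that $\theta(t)=0$ for $t\leqslant1$, $\theta(t)=1$ for $t\geqslant2$, $\phi=1$ on $[\frac14,4]$, and $\phi=0$ outside $[\frac18,8]$. Put
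\[
\eta=B_0^{-4},\qquad\chi(u)=\phi(Q(u))\prod_{i=1}^4\theta(\ell_i(u)/\eta).
\]
Then $g(d)=\sum_{Q(v)=d}\chi(v/B)$ exactly, for $x/4\leqslant d\leqslant4x$.

\emph{The function $\chi$ is a sum of $O(\ln^2x)$ box weights.} Indeed, for each edge consider the open set on which $z_1$ and the two forms $\ell_i$ not belonging to that edge are positive. These four sets cover $\overline\Omega\setminus\{0\}$. After a fixed partition of unity, only the two factors $\theta(\ell_i/\eta)$ belonging to the edge differ from $1$. We expand each of them by
\[
\theta(t/\eta)=\theta(t)+\sum_{2\leqslant2^j\leqslant1/\eta}\bigl(\theta(2^jt)-\theta(2^{j-1}t)\bigr).
\]

Let $\Phi,\Phi'$ be two of these weights; primes will mark the objects attached to $\Phi'$. Put $g_\Phi(d)=\sum_{Q(v)=d}\Phi(v/B)$, and let $\psi$ be smooth and supported in $[\frac14,4]$. Apply Lemma 3 to $g_{\Phi'}$, and then Poisson summation to the variable $v$ of $g_\Phi$. We obtain
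\begin{gather}
\sum_dg_\Phi(d)g_{\Phi'}(d)\psi\Bigl(\frac dx\Bigr)=cx^2\sum_{r\leqslant LB}\frac1{r^3}\sum_{\xi,\xi'}s_r(\xi,\xi')J\Bigl(\frac rB;\xi,\xi'\Bigr),\label{main}\\
J(\rho;\xi,\xi')=\int\Phi(u)\,\psi(Q(u))\,I_{\Phi'}(Q(u);\rho,\xi')\,e(-\xi\cdot u/\rho)\,du.\notag
\end{gather}
Since $c-1$ is negligible, we omit $c$ from now on.

\sect{\S 4. Asymptotic formula for the smoothed sum.}

\textsc{Lemma 6.} \emph{There are a choice of $c_2$ and an absolute constant $A_0$ such that, for all smooth $\psi$ supported in $[\frac12,2]$,}
\[
\int\psi(y/x)\,d\Delta(y)\lx x\,\|\psi\|_{C^{A_0}}.
\]

\textsc{Proof.} We first allow support in $[\frac14,4]$, and we assume $\|\psi\|_{C^{A_0}}\leqslant1$. By (\ref{Ib}) and an absolutely bounded number of integrations by parts,
\[
J,\ \rho\partial_\rho J\ll\mm_\rho(\xi)\mm'_\rho(\xi')\qquad(\text{with }A=3).
\]
Call $(\xi,\xi')$ \emph{exceptional} if one of the two vectors is $0$ and the other lies in $\mathcal L$. Such pairs have $\nu=0$, and $\xi_1'$ is even. In any other pair, either both vectors are non-zero or one is outside $\mathcal L$. So by (\ref{msum}) the sum of $\mm_\rho\mm'_\rho$ over the non-exceptional pairs is $\lx\rho^2$. By Lemma 1, the terms of (\ref{main}) with $\nu\ne0$ and $r\asymp R$ therefore contribute $\lx x^2R^{-2}(R/B)^2=x$.

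We evaluate the exceptional terms after summing over $\Phi,\Phi'$, which restores $\chi$. Under the map $(\ell_i,Q)=(t,y)$, Lebesgue measure on $\Omega$ becomes $p_i(t/\sqrt y)\,dt\,dy$, where
\[
p_1(s)=p_2(s)=\max\bigl(0,\min(1,2/s-1)\bigr),\qquad p_3(s)=p_4(s)=\tfrac12p_1(s/2).
\]
Indeed, for $i=1$ the measure is $dm\,dt\,dy/t$ with $|\sqrt y-t|<m<\sqrt y$. For $i=3$ it is $dn\,dt\,dy/t$, where $n=m+q$ and $\max(\sqrt y,t-\sqrt y)<n<\sqrt y+t/2$. The other two cases are symmetric. Each $p_i$ has integral $\kappa=2\ln2$ over $(0,\infty)$, and $p_i'$ has bounded variation. The trapezoidal rule gives
\[
\Lambda(s):=\sum_{i=1}^4\Bigl(s\sum_{n\geqslant1}p_i(ns)-\kappa\Bigr)=-\frac32s+\Lambda_2(s),\qquad\Lambda_2(s)\ll s^2 .
\]
By Poisson summation, the sum over $\xi\in\Z n_i$ replaces the integral over $u$ by $\rho$ times the sum of the integrals over the planes $\ell_i=n\rho$, $n\geqslant1$. The same holds for $\xi'$. Replacing $\chi$ by $\phi(Q)\mathbf 1_\Omega$ then costs $O(\eta\sup|h_\rho|)=O(\eta/\rho)$, which contributes $O(x)$ to (\ref{main}). Apart from this error, the exceptional integrals add up to
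\begin{equation}\label{exc}
\iint\psi(y)\phi(y')h_\rho(y-y')\,\kappa\sqrt{yy'}\,\Bigl\{\kappa+\Lambda\Bigl(\frac\rho{\sqrt y}\Bigr)+\Lambda\Bigl(\frac\rho{\sqrt{y'}}\Bigr)\Bigr\}dy\,dy'.
\end{equation}
The part containing $\Lambda_2$ is $O(\rho^2)$, and so is its image under $\rho\partial_\rho$. To see the latter, rescale $y$ and $y'$ by $\rho^2$ before differentiating. Then $\Lambda_2$ is not differentiated, and $(\rho\partial_\rho+2s\partial_s)h_\rho(s)$ has bounded $L^1$ norm. To the rest of (\ref{exc}) we apply Lemma 2(c).

Adding the non-exceptional pairs with $\nu=0$, we arrive at
\[
\sum_dg^2(d)\psi\Bigl(\frac dx\Bigr)=x^2\sum_{r\leqslant LB}\frac1{r^3}\Bigl\{\varphi_0(r)\Bigl(\mathfrak a-\mathfrak b\frac rB\Bigr)+\sum_{j=0,1}\varphi_j(r)\mathcal R_j\Bigl(\frac rB\Bigr)\Bigr\}+\tilde O(x),
\]
where
\[
\mathfrak a=\kappa^2\int\psi(y)y\,dy,\qquad\mathfrak b=3\kappa\int\psi(y)\sqrt y\,dy,\qquad\mathcal R_j(\rho),\ \rho\mathcal R_j'(\rho)\lx\rho^2
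\]
for $1/(2B_0)\leqslant\rho\leqslant L$. The functions $\mathcal R_j$ depend on $\psi$ and $B_0$, but not otherwise on $B$. By (\ref{phi}) and partial summation,
\begin{align*}
\sum_{r\leqslant LB}\frac{\varphi_0(r)}{r^3}&=\mathfrak G-\frac6{\pi^2LB}+\tilde O(B^{-2}),\\
\sum_{r\leqslant LB}\frac{\varphi_0(r)}{r^2}&=\frac6{\pi^2}\ln(LB)+\text{const}+\tilde O(B^{-1}),\\
\sum_{r\leqslant LB}\frac{\varphi_j(r)}{r^3}\mathcal R_j\Bigl(\frac rB\Bigr)&=\frac6{\pi^2B}\int_{1/(2B_0)}^L\mathcal R_j(\rho)\frac{d\rho}{\rho^2}+\tilde O(B^{-2}).
\end{align*}
Put $\Delta_0(y)=W(y)-c_0y^2+c_1y^{3/2}\ln y$. Since $\kappa^2\mathfrak G=2c_0$ and $9\kappa/\pi^2=\frac32c_1$, we have shown that
\[
\int\psi(y/x)\,d\Delta_0(y)=\mathcal K(\psi,B_0)\,x^{3/2}+\tilde O(x)\qquad(B_0\leqslant\sqrt x\leqslant2B_0)
\]
for some number $\mathcal K(\psi,B_0)$. Taking $\sqrt x=2B_0$ gives $\mathcal K(\psi,2B_0)-\mathcal K(\psi,B_0)\lx B_0^{-1}$. Hence $\mathcal K(\psi,B_0)$ tends to a limit $\mathcal K(\psi)$, which may replace it in the last formula. This limit is $\lim x^{-3/2}\int\psi(y/x)\,d\Delta_0(y)$, so it does not depend on $\delta$.

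Finally, let $\psi_1,\psi_2$ be supported in $[\frac12,2]$, and let $\psi(y)=\int\psi_1(y/t)\psi_2(t)\,dt/t$. Integrating the formula for $\psi_1$ gives $\mathcal K(\psi)=\mathcal K(\psi_1)\int\psi_2(t)\sqrt t\,dt$. The left side is symmetric in $\psi_1,\psi_2$. Therefore $\mathcal K(\psi_1)=\frac32c_2\int\psi_1(t)\sqrt t\,dt$ with a constant $c_2$. $\square$

\sect{\S 5. Estimates of the twisted sums.}

Fix a smooth $\psi_0$ that is supported in $[\frac12,2]$ and equals $1$ on $[\frac34,\frac32]$. Put
\[
\mathcal C(\gamma)=\int\psi_0(y/x)\,e(\gamma y/x)\,d\Delta(y).
\]

\head{Lemma 7.} \emph{We have $\displaystyle\int_{\mathbb R}|\mathcal C(\gamma)|^2\an\gamma^{-2}d\gamma\lx x^2$.}

\vspace{0.2cm}
\textsc{Proof.} For $|\gamma|\leqslant L^2$ we use Lemma 6. For larger $|\gamma|$ the three main terms contribute $O(x^2|\gamma|^{-A})$, so we may replace $\mathcal C$ by $\sum g^2(d)\psi_0(d/x)e(\gamma d/x)$. This sum has period $x$, and its mean square is $\lx x^3$ by Parseval's identity. That settles $|\gamma|\geqslant x$.

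By conjugation it suffices to treat $\gamma>0$. Let $C(\gamma)$ be the sum (\ref{main}) with $\psi(y)=\psi_0(y)e(\gamma y)$. It remains to prove that
\begin{equation}\label{goal}
\int_U^{2U}|C(\gamma)|^2\frac{d\gamma}\gamma\lx x^2U\qquad(L^2\leqslant U\leqslant x).
\end{equation}
By symmetry we assume $\eta_2\eta_3\leqslant\eta_2'\eta_3'$. We restrict $r$ to $r\asymp R$ by a smooth dyadic partition of unity, and include the cutoff in $J$. Put
\[
\rho=r/B,\qquad\rho_0=R/B,\qquad H=\rho_0U,\qquad\zeta_i=\xi^{(i)}/\rho .
\]
By (\ref{Ib}),
\begin{equation}\label{Jg}
J=\mm'_{\rho_0}(\xi')\int\Phi_1(z)\,e(\gamma Q(z)-\zeta\cdot z)\,dz,
\end{equation}
where $\Phi_1$ is a box weight with sides $\eta_2,\eta_3$, written in its chart. It depends on $\xi'$, and also on $r/R$ with bounded derivatives. Fourier inversion and the Gaussian integral show that the integral in (\ref{Jg}) is a constant multiple of
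\begin{equation}\label{gauss}
\gamma^{-3/2}e\Bigl(-\frac{Q^*(\zeta)}{4\gamma}\Bigr)\int\hat\Phi_1(w)\,e\Bigl(w\cdot z^0-\frac{Q^*(w)}{4\gamma}\Bigr)dw,\qquad z^0=\frac{(\zeta_1,2\zeta_3,2\zeta_2)}{2\gamma}.
\end{equation}

\emph{Case 1: $\eta_2\eta_3U\leqslant L$.} Each differentiation of $e(\gamma z_2z_3)$ with respect to $z_i/\eta_i$ costs at most $O(L)$. We integrate by parts in $z_2,z_3$. To the integral over $z_1$ we apply the one-dimensional form of (\ref{gauss}), and we expand $e(-w_1^2/(4\gamma))$ by Taylor's formula. Up to negligible terms, this restricts us to $\xi^{(1)}\asymp H$, so that $H\gg1$, and gives
\begin{gather*}
J=U^{-1/2}\,\mm'_{\rho_0}(\xi')\,\tilde\mm(\xi)\,V\Bigl(\frac rR\Bigr)e\Bigl(-\frac{x(\xi^{(1)})^2}{4\gamma r^2}\Bigr),\\
\tilde\mm(\xi)=\prod_{i=2,3}\eta_i\an{\eta_i\xi^{(i)}/(L\rho_0)}^{-A}.
\end{gather*}
Here $V$ depends on $\gamma,\xi,\xi'$ and satisfies $V^{(j)}\ll L^j$. Since $\eta_2\eta_3\leqslant L/U\ll L\rho_0$, we have
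\[
\sum_{\xi^{(2)},\,\xi^{(3)}}\tilde\mm\lx(\eta_2+\rho_0)(\eta_3+\rho_0)\lx\rho_0,\qquad\sum_{\xi^{(2)}\xi^{(3)}\ne0}\tilde\mm\lx\rho_0^2 .
\]
By Lemma 1, the terms with $\nu\ne0$ contribute $\lx x^2R^{-2}U^{-1/2}H\rho_0=xU^{1/2}$.

If $\nu=0$, then $\xi^{(1)}$ is determined by the other coordinates, and either $\xi'\ne0$ or $\xi^{(2)}\xi^{(3)}\ne0$. So the sum of $\mm'_{\rho_0}\tilde\mm$ over these pairs is $\lx\rho_0^2$. We sum over $r$ by means of (\ref{phi}). The derivative of the phase has size $U/R$, and $U\geqslant L^2$. Hence the integral coming from the main term of (\ref{phi}) is negligible, and the error term gives $\lx R^{-2}U$. These pairs therefore contribute $\lx x^2U^{-1/2}\rho_0^2R^{-2}U=xU^{1/2}$. This proves (\ref{goal}) in Case 1.

\vspace{0.2cm}
\emph{Case 2: $\eta_2\eta_3U>L$.} Then also $\eta_2'\eta_3'U>L$. With a negligible error we keep only those $\xi'$ whose dual coordinates are at most $L^{1/2}\rho_0/\eta_i'$ in absolute value. For them,
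\begin{equation}\label{nsmall}
n':=Q^*(\xi')\ll\rho_0^2U=H^2/U.
\end{equation}
In (\ref{gauss}) we expand $e(-Q^*(w)/(4\gamma))$ by Taylor's formula. Each successive term is a derivative of $\Phi_1$ at $z^0$ and gains a factor $(\eta_2\eta_3U)^{-1}<L^{-1}$. The remainder after $A$ terms is $\ll L^{-A}\an{z^0}^{-4}$ and contributes negligibly.

We insert a smooth cutoff in $\gamma/U$ that equals $1$ on $[1,2]$. Since $x^2R^{-2}U^{-3/2}=xU^{1/2}H^{-2}$, the sum to be estimated becomes $xU^{1/2}H^{-2}\sum_{\xi'}\mm'_{\rho_0}(\xi')F(\gamma)$, where
\[
F(\gamma)=\sum_r\sum_\xi\frac{s_r(\xi,\xi')}r\,\mathcal W\Bigl(\frac\xi H;\frac\gamma U,\frac rR\Bigr)e\Bigl(-\frac{x\nu}{4\gamma r^2}\Bigr).
\]
In its first argument, $\mathcal W$ is a box weight for $Q^*$ in the chart $(\xi^{(1)},2\xi^{(3)},2\xi^{(2)})$. In the other two arguments it has bounded derivatives and support in a fixed compact subset of $(0,\infty)^2$. It contains the factor $e(-xn'/(4\gamma r^2))$, whose phase is bounded by (\ref{nsmall}). On the support we have $H\gg1$ and $\nu\asymp H^2$. By (\ref{msum}) it is enough to show that
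\begin{equation}\label{goal2}
\int_0^\infty|F(\gamma)|^2\frac{d\gamma}\gamma\lx H^4 .
\end{equation}

Use Lemma 1 and the identity $c_r(n)/r=\sum_{lf=r,\ l\mid n}\mu(f)/f$. For fixed $f\ll R$, the conditions on $lf$ modulo $4$ are linear combinations of the conditions $2^i\mid l$, $i\leqslant2$. Replace $l$ by $2^il$ and put $p=2^if$. Then $F$ is a linear combination, with coefficients of total size $O(\ln x)$, of the sums
\[
F_1(\gamma)=\sum_\xi\sum_{l:\ 2^jl\mid\nu}\mathcal W\Bigl(\frac\xi H;\frac\gamma U,\frac{pl}R\Bigr)e(-\lambda),\qquad
\lambda=\frac{\sigma U^2}{4\gamma},\quad\sigma=\frac{\nu R^2}{H^2p^2l^2},
\]
with $0\leqslant j\leqslant4$. Here $\lambda\asymp U$ and $\sigma\asymp1$. Regard $\mathcal W$ as a function of $\xi/H$, $\ln\lambda$ and $\ln\sigma$. Fourier inversion in the last two variables gives
\[
\mathcal W=V_0(\lambda/U)\int_{\mathbb R^2}\Psi_w(\xi/H)\,\lambda^{iw_1}\sigma^{iw_2}\,dw,
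\]
where $V_0$ is a fixed cutoff and $\an w^A\Psi_w$ is a box weight for every $A$. Changing the variable $\gamma$ to $\lambda$ in each term, we find that
\[
\Bigl|\int_0^\infty F_1(\gamma)\gamma^{it}\frac{d\gamma}\gamma\Bigr|\leqslant\int_{\mathbb R^2}|G(t-w_1)|\,\Bigl|\sum_kb_w(n'+2^jk)\,\tau_{i(t+w_2)}(k)\Bigr|\,dw,
\]
where
\[
b_w(n)=\sum_{Q^*(\xi)=n}\Psi_w(\xi/H),\qquad G(t)=\int V_0(\lambda/U)\lambda^{-1-it}e(-\lambda)\,d\lambda .
\]
We have $G(t)\ll(U+|t|)^{-A}$ unless $|t|\asymp U$, and then $G(t)\ll U^{-1/2}$ by the second derivative test. The range $|w|>L$ is negligible. By Plancherel's theorem and Minkowski's inequality, (\ref{goal2}) follows once we know that
\begin{equation}\label{goal3}
\frac1U\int_{|t|\asymp U}\Bigl|\sum_kb(n'+2^jk)\tau_{it}(k)\Bigr|^2dt\lx H^4,\qquad b(n)=\sum_{Q^*(\xi)=n}\Psi(\xi/H),
\end{equation}
for every box weight $\Psi$ for $Q^*$.

Only $k\asymp H^2$ occur in (\ref{goal3}), so we may insert a smooth cutoff in $k/H^2$. Lemma 3 for $Q^*$, together with (\ref{msum}), gives
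\[
b(n)=H\sum_{r\leqslant LH}r^{-3/2}\ssum_ae(an/r)\,V_{a,r}(n/H^2),\qquad V_{a,r}^{(i)}\ll_iL^3 .
\]
Reduction of $2^ja/r$ to lowest terms changes the denominator by a bounded factor, and each fraction modulo $1$ arises $O(1)$ times. Since $H\ll LU$, Lemma 5 applies to each dyadic range of denominators and gives (\ref{goal3}). $\square$

\sect{\S 6. The mean square of $\boldsymbol{\Delta}$.}

Put $k_0(s)=\mathbf 1_{s\geqslant0}-\theta(16s)$. This function is supported in $[0,\frac18]$, and $\hat k_0(\gamma)\ll\an\gamma^{-1}$. Let $1\leqslant t\leqslant\frac32$. Lemma 6 and a dyadic partition of unity give $\int_0^\infty\theta(16(t-y/x))\,d\Delta(y)\lx x$. Hence
\begin{equation}\label{conv}
\Delta(xt)=\int k_0(t-y/x)\,\psi_0(y/x)\,d\Delta(y)+\tilde O(x).
\end{equation}
As a function of $t\in\mathbb R$, the last integral has Fourier transform $\hat k_0(\gamma)\mathcal C(-\gamma)$. By Lemma 7, $\int_1^{3/2}\Delta^2(xt)\,dt\lx x^2$. Summation over a geometric progression gives the upper bound in (\ref{ms}).

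On the interval $(n,n+1)$ the function $W$ is constant, so $\Delta'\sim-2c_0n$ there. Thus $\int_n^{n+1}\Delta^2\gg n^2$ for large $n$, which gives the lower bound.

\sect{\S 7. The pointwise estimate of $\boldsymbol{\Delta}$.}

Let $U\geqslant16$ be a power of two. By a \emph{$U$-bump} we mean a real smooth function $\psi$ that is supported in $|y-1|\leqslant4/U$ and satisfies $\psi^{(j)}\ll U^j$. The function $k_0(1-y)$ is the sum of the bumps
\[
\psi_U(y)=\theta(2U(1-y))-\theta(U(1-y)),\qquad16\leqslant U\leqslant x^{3/4},
\]
and of a bounded function supported in $|y-1|\ll x^{-3/4}$. The latter trivially contributes $\lx x^{5/4}$ to (\ref{conv}) with $t=1$. So (\ref{pw}) will follow from
\begin{equation}\label{last}
\int\psi_U(y/x)\,d\Delta(y)\lx x^{5/4}.
\end{equation}
For every $U$-bump $\psi$, Lemma 7 and Cauchy's inequality give
\begin{equation}\label{bump}
\int\psi(y/x)\,d\Delta(y)=\int\hat\psi(\gamma)\mathcal C(\gamma)\,d\gamma\lx xU^{1/2}.
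\end{equation}
This proves (\ref{last}) for $U\leqslant U_0$, where $U_0$ is the power of two in $[LB,2LB)$.

For $U_0\leqslant U\leqslant x^{3/4}$ we approximate $g$ by the real function
\[
M_U(d)=\kappa\sqrt d\sum_{r\leqslant R}r^{-3}\ssum_a\overline{S_Q(a,r;0)}\,e(ad/r),\qquad R=x^{3/4}/U.
\]
We claim that, for every $U$-bump $\psi$,
\begin{equation}\label{corr}
\sum_df_1(d)f_2(d)\psi(d/x)=2c_0x^2\int\psi(y)y\,dy+\tilde O(x^{5/4})
\end{equation}
in each of the following cases:
\begin{center}
(i) $f_1=f_2=g$ and $U=U_0$;\quad(ii) $f_1,f_2\in\{M_U,M_{2U}\}$;\quad(iii) $f_1=g$, $f_2=M_U$.
\end{center}

Case (i) follows from (\ref{bump}), since the secondary terms contribute $\lx x^{3/2}/U$. In case (ii), distinct fractions $a/r$ differ by at least $R^{-2}\geqslant LU/x$. By Poisson summation, only equal fractions contribute non-negligibly. They give the main term with $\mathfrak G$ replaced by a partial sum, and completing that sum costs $O(x^2/(RU))=O(x^{5/4})$.

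In case (iii), Poisson summation turns the left side of (\ref{corr}) into
\[
\kappa x^2\sum_\Phi\sum_{r\leqslant R}\sum_\xi\frac{s_r(\xi,0)}{r^3}\,\mathcal I,\qquad
\mathcal I=\int\Phi(u)\sqrt{Q(u)}\,\psi(Q(u))\,e(-\xi\cdot u/\rho)\,du,
\]
with $\rho=r/B$. The terms with $\xi=0$ give the main term, with the same error as in (ii). For the other terms put $\zeta_i=\xi^{(i)}/\rho$ and $Z=1+\eta_2\eta_3|\zeta_1|$. By integration by parts, the terms with $|\zeta_1|>LU$ are negligible. For the rest we have $Z\lx U$ and
\begin{equation}\label{stat}
\mathcal I\ll\frac{\eta_2\eta_3}{UZ}\,\an{\eta_2\zeta_2/Z}^{-A}\an{\eta_3\zeta_3/Z}^{-A}.
\end{equation}
To see this, use the variables $y=Q$ and $w_i=z_i/\eta_i$, $i=2,3$. The variable $y$ runs over an interval of length $O(1/U)$. We have $z_1=\sqrt y+\eta_2\eta_3f(w)$, where $f=-w_2w_3/(\sqrt y+z_1)$ has bounded derivatives and Hessian determinant $-y/(4z_1^4)$. The integral over $w$ is therefore $O(Z^{-1})$, uniformly in $\zeta_2,\zeta_3$, by the standard bound for non-degenerate phases \cite[Ch.~VIII, \S3]{St}. When $|\eta_i\zeta_i|$ exceeds a large multiple of $Z$, integration by parts gives the rest of (\ref{stat}).

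Consider a dyadic range $r\asymp R_1\leqslant R$. For fixed $\xi^{(1)}$, the sum of (\ref{stat}) over $\xi^{(2)},\xi^{(3)}$ is $\ll\rho^2Z/U$ when both are non-zero, and $\ll\rho/U$ when exactly one is non-zero. Moreover, each single term with $\xi^{(1)}\ne0$ is $\ll\rho/(U|\xi^{(1)}|)$. There are $\lx\rho U$ non-zero values of $\xi^{(1)}$, and for each of them the equation $Q^*(\xi)=0$ has $\lx1$ solutions. Consequently
\[
\sum_{Q^*(\xi)\ne0}\max_{r\asymp R_1}|\mathcal I|\lx\rho^2+\rho^3U,\qquad\sum_{\xi\ne0,\ Q^*(\xi)=0}\max_{r\asymp R_1}|\mathcal I|\lx\frac\rho U,
\]
where $\rho\asymp R_1/B$. By Lemma 1, the contribution of this range is
\[
\lx x^2R_1^{-2}(\rho^2+\rho^3U)+x^2R_1^{-1}\rho/U\ll x+BRU+x^{3/2}/U\ll x^{5/4}.
\]
This proves (\ref{corr}).

Let $\mathcal D_U=[x-2x/U,\,x]$. Take for $\psi$ a non-negative $U$-bump equal to $1$ on $[1-2/U,1]$. When we expand the squares below and apply (\ref{corr}), the main terms cancel. Thus
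\[
\sum_{d\in\mathcal D_{U_0}}(g-M_{U_0})^2(d)\lx x^{5/4},\qquad\sum_{d\in\mathcal D_U}(M_U-M_{2U})^2(d)\lx x^{5/4}.
\]
The intervals $\mathcal D_U$ shrink as $U$ grows. Telescoping and Minkowski's inequality therefore give
\[
\sum_{d\in\mathcal D_U}(g-M_U)^2(d)\lx x^{5/4}\qquad(U_0\leqslant U\leqslant x^{3/4}).
\]
Finally, write $g^2=2gM_U-M_U^2+(g-M_U)^2$ and sum against $\psi_U(d/x)$, which is supported in $\mathcal D_U$. By (\ref{corr}) and the last bound, the result is $2c_0x^2\int\psi_U(y)y\,dy+\tilde O(x^{5/4})$. The secondary terms contribute $\lx x^{3/2}/U\leqslant x$, so (\ref{last}) holds. Since $\delta$ is arbitrary, the proof of the Theorem is complete.

\renewcommand{\refname}{\normalsize References}
\begin{thebibliography}{99}

\bibitem{Hi} D.R.~Hickerson, Length of period of simple continued fraction expansion of $\sqrt d$, \emph{Pacific J. Math.} \textbf{46} (1973), 429--432.

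\bibitem{BGM} F.~Battistoni, L.~Greni\'e, G.~Molteni, The first and second moment for the length of the period of the continued fraction expansion for $\sqrt d$, \emph{Mathematika} \textbf{70}:4 (2024); arXiv:2401.13118.

\bibitem{Ko} M.A.~Korolev, On the period of the continued fraction expansion for $\sqrt d$, \emph{Izv. Math.} \textbf{89}:1 (2025), 26--49; arXiv:2403.08616.

\bibitem{BK} C.~Bellotti, B.~Kerr, On the Gauss sphere problem, arXiv:2610.29636.

\bibitem{DFI} W.~Duke, J.~Friedlander, H.~Iwaniec, Bounds for automorphic $L$-functions, \emph{Invent. Math.} \textbf{112} (1993), 1--8.

\bibitem{HB} D.R.~Heath-Brown, A new form of the circle method, and its application to quadratic forms, \emph{J. Reine Angew. Math.} \textbf{481} (1996), 149--206.

\bibitem{Ge} J.R.~Getz, Secondary terms in asymptotics for the number of zeros of quadratic forms over number fields, arXiv:1704.07701.

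\bibitem{Tr} T.H.~Tran, Secondary terms in asymptotics for the number of zeros of quadratic forms, arXiv:1910.14530.

\bibitem{LRS} W.~Luo, Z.~Rudnick, P.~Sarnak, The variance of arithmetic measures associated to closed geodesics on the modular surface, arXiv:0810.3331.

\bibitem{CI} F.~Chamizo, H.~Iwaniec, On the sphere problem, \emph{Rev. Mat. Iberoamericana} \textbf{11} (1995), 417--429.

\bibitem{Yo} M.P.~Young, The large sieve for self-dual Eisenstein series of varying levels, arXiv:2208.03358.

\bibitem{MV} H.L.~Montgomery, R.C.~Vaughan, Hilbert's inequality, \emph{J. London Math. Soc.} (2) \textbf{8} (1974), 73--82.

\bibitem{Mo} Y.~Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge Univ. Press, 1997.

\bibitem{St} E.M.~Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
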